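\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FP}{\mathrm{FP}}

\begin{document}
\title{Entropy along IP-sets and chaos along any infinite sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Li and Ye proved that an amenable group action with positive topological entropy is Li-Yorke chaotic along every infinite sequence in the group. We show that for abelian groups it suffices to have positive entropy along the finite products of the given sequence. This growth condition is optimal, and up to subsequences it is equivalent to a fibrewise mixing property. Consequently, every extension of a non-trivial topologically mixing system has a scrambled Cantor set along every infinite sequence. We show that this consequence fails for a locally finite group. The abelian criterion and the theorem of Huang, Li and Ye are both cases of one result for arbitrary countable groups, whose proof uses no ergodic theory.
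\end{abstract}

\maketitle

\section{Introduction}

In what follows $G$ is a countably infinite discrete group with identity $e_G$. A \emph{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metric space $(X,\rho)$, normalised so that $\diam X\le 1$. A \emph{sequence in $G$} always has pairwise distinct terms.

Let $S=\{s_i\}_{i=1}^\infty$ be an infinite subset of $G$ and let $\delta>0$. A set $K\subset X$ is \emph{$(S,\delta)$-scrambled} if all distinct $x,y\in K$ satisfy
\[\liminf_{i\to\infty}\rho(s_ix,s_iy)=0\quad\text{and}\quad\limsup_{i\to\infty}\rho(s_ix,s_iy)>\delta .\]
An uncountable set of this kind is what is meant by Li-Yorke chaos along $S$. We shall obtain a stronger property. Call $(X,G)$ \emph{$(S,\delta)$-Kronecker chaotic} if there are a Cantor set $K\subset X$ and a perfect compact set $L\subset X$ with $\diam L>\delta$ such that every continuous map $K\to L$ is the uniform limit on $K$ of a sequence in $S$. Maps with one or two values show that $K$ is then $(S,\delta)$-scrambled.

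Which systems are chaotic along a sequence given in advance? Blanchard, Glasner, Kolyada and Maass \cite{BGKM} derived Li-Yorke chaos from positive entropy for a single map. Kerr and Li did so for amenable and sofic groups \cite{KL07,KL13}, with $S=G$. Huang, Li and Ye \cite[Theorem 1.1]{HLY} proved that if $G$ is amenable and the entropy is positive, then \emph{every} infinite $S$ admits a scrambled Cantor set.

The most general result known to us is due to Liu \cite{Liu}. He reached the same conclusion, for any $G$ and with $\delta$ independent of $S$, whenever some invariant measure makes $X$ a non-trivial relatively mixing extension. This covers positive sofic entropy. Both \cite{HLY} and \cite{Liu} need a suitable invariant measure on $X$. Our hypothesis only counts orbits, and it holds in many systems of zero entropy.

For a finite set $F\subset G$ put $\rho_F(x,y)=\max_{g\in F}\rho(gx,gy)$. Let $\sep(F,\delta)$ be the largest size of a subset of $X$ whose points are at mutual $\rho_F$-distance at least $\delta$. For non-empty finite sets $F_n\subset G$ define
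\[h_\delta(X,\{F_n\})=\limsup_{n\to\infty}\frac{\log\sep(F_n,\delta)}{|F_n|},\qquad h_{top}(X,\{F_n\})=\sup_{\delta>0}h_\delta(X,\{F_n\}).\]
We say that $\{F_n\}$ is \emph{adapted} to a sequence $\{s_i\}$ if for some $c>0$
\begin{equation}\label{eq:adapted}
\lim_{k\to\infty}\limsup_{n\to\infty}\frac{1}{|F_n|}\Bigl|\bigl\{v\in F_n\colon |\{i\le k\colon v\in s_iF_n\}|<ck\bigr\}\Bigr|=0 .
\end{equation}

\begin{thm}\label{thm:general}
Let $(X,G)$ be a $G$-system with $h_{top}(X,\{F_n\})>0$. Then there is $\delta>0$ such that $(X,G)$ is $(S,\delta)$-Kronecker chaotic for every sequence $S$ to which $\{F_n\}$ is adapted.
\end{thm}

A F{\o}lner sequence is adapted to every $S$ and computes the usual entropy, so Theorem~\ref{thm:general} contains \cite[Theorem 1.1]{HLY}. Adapted sets can, however, be far from F{\o}lner. Given $\{s_i\}$, let
\[\FP_n=\{s_1^{\omega_1}s_2^{\omega_2}\dotsb s_n^{\omega_n}\colon \omega_1,\dots,\omega_n\in\{0,1\}\}.\]
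For $G=\mathbb Z$ these are the finite sums of $s_1,\dots,s_n$. Call $\{s_i\}$ \emph{dissociated} if $|\FP_n|=2^n$ for all $n$. Every infinite set contains such a sequence. If $G$ is abelian, an element of $\FP_n$ with $\omega_i=1$ lies in $s_i\FP_n$. By the weak law of large numbers, $\{\FP_n\}$ is then adapted to the dissociated sequence $\{s_i\}$, with $c=1/3$.

The entropy along these sets has an exact dynamical meaning. Let $\M(X)$ be the space of Borel probability measures on $X$ with the weak$^*$ topology. Call $(X,G)$ \emph{fibrewise mixing along $S$} if there are a sequence $\{t_i\}$ in $S$ and a probability measure $Q$ on $\M(X)$, not carried by the point masses, such that $t_iQ\to Q$ and
\begin{equation}\label{eq:fibre}
\int\Bigl|\int f\cdot (f'\circ t_i)\,d\mu-\int f\,d\mu\int f'\circ t_i\,d\mu\Bigr|\,dQ(\mu)\to0\qquad\text{for all } f,f'\in C(X).
\end{equation}
Under Liu's hypothesis this holds for every $S$, with $Q$ the distribution of the fibre measures.

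\begin{thm}\label{thm:abelian}
Let $G$ be abelian, let $(X,G)$ be a $G$-system and let $S\subset G$ be infinite. The following are equivalent:
\begin{enumerate}
\item $S$ contains a dissociated sequence with $h_{top}(X,\{\FP_n\})>0$;
\item $(X,G)$ is fibrewise mixing along $S$.
\end{enumerate}
If they hold, then $(X,G)$ and each of its extensions is $(S,\delta)$-Kronecker chaotic for some $\delta>0$.
\end{thm}

For no dissociated sequence can the exponential growth in (1) be replaced by a slower rate (Remark~\ref{rem:rate}).

Recall that $(Y,G)$ is \emph{topologically mixing} if, for all non-empty open $U,U'\subset Y$, the set $U\cap g^{-1}U'$ is non-empty for all but finitely many $g$.

\begin{cor}\label{cor:mixing}
Let $G$ be abelian. Suppose that $(X,G)$ has
\begin{enumerate}
\item[(a)] a topologically mixing factor with more than one point, or
\item[(b)] an invariant measure which has a non-product joining with some mixing probability measure preserving action of $G$.
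\end{enumerate}
Then there is $\delta>0$ such that $(X,G)$ is $(S,\delta)$-Kronecker chaotic for every infinite $S\subset G$.
\end{cor}

The difficulty in (a) is that lifts of a proximal pair need not be proximal. For minimal systems with a non-trivial weakly mixing factor, ordinary Li-Yorke chaos was known \cite{AGHSY,SY}. The hypothesis in (b) has been studied from the side of joinings by Parreau \cite{Par} and by Farhangi, Moreira and Zelada \cite{FMZ}.

In view of \cite{HLY}, one might expect Corollary~\ref{cor:mixing} to hold for all amenable groups. It does not.

\begin{thm}\label{thm:counter}
There are a locally finite (hence amenable) group $G$, a sequence $\{s_i\}$ in $G$ and an action of $G$ by automorphisms on a compact metrizable abelian group $X$ with the following properties. The action has a non-trivial quotient group which is mixing, both topologically and for Haar measure, and $\liminf_{i}\rho(s_ix,s_iy)>0$ for all distinct $x,y\in X$.
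\end{thm}

Section 2 collects some lemmas on entropy and on limits of measures. The results above are proved in Section 3, and Section 4 discusses their sharpness.

\section{Preliminaries}

\subsection{Entropy of partitions}
Logarithms are natural. We use the basic rules for Shannon entropy. We also use Pinsker's inequality: if two finite random variables have mutual information $I$, then their joint law is within $\sqrt{I/2}$ of the product of their laws in total variation. For a partition $\alpha$ and a finite $F\subset G$ we write $\alpha^F=\bigvee_{g\in F}g^{-1}\alpha$.

If $\alpha$ has at most $r$ atoms and one of them has $\mu$-measure at least $1-\eps$, then
\begin{equation}\label{eq:fano}
H_\mu(\alpha)\le(2+\log r)\sqrt\eps .
\end{equation}
Indeed, if that atom has measure $1-t$, then $H_\mu(\alpha)\le -t\log t-(1-t)\log(1-t)+t\log r$, and each of the first two terms is at most $\sqrt t$.

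\begin{lem}\label{lem:top}
Let $\alpha=\{A_1,\dots,A_r\}$ be a Borel partition of $X$, let $U_j\subset A_j$ be Borel sets at mutual distance at least $2\delta$, and put $U=\bigcup_jU_j$. If $m\in\M(X)$ and $m(g^{-1}U)\ge1-\eps$ for all $g$ in a finite set $F$, then
\[H_m(\alpha^F)\le\log\sep(F,\delta)+|F|(2+\log r)\sqrt\eps .\]
\end{lem}
\begin{proof}
A maximal separated set gives a Borel partition $\xi$ with at most $\sep(F,\delta)$ atoms, each inside an open $\rho_F$-ball of radius $\delta$. For $g\in F$ and $B\in\xi$, the set $gB$ meets at most one $U_j$. So if $m(B)>0$, some atom of $g^{-1}\alpha$ has $m(\,\cdot\,|B)$-measure at least $m(g^{-1}U|B)$. By \eqref{eq:fano} and concavity of the square root, $H_m(g^{-1}\alpha|\xi)\le(2+\log r)\sqrt\eps$. Now use $H_m(\alpha^F)\le H_m(\xi)+\sum_{g\in F}H_m(g^{-1}\alpha|\xi)$.
\end{proof}

\subsection{Mixing from one measure to another}
For probability measures on a compact metric space, let $d$ be the Kantorovich distance, that is, the supremum of the differences of the integrals of $1$-Lipschitz functions. It induces the weak$^*$ topology. Give $X\times X$ the maximum metric.

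For $\mu\in\M(X)$ and $g\in G$, let $\mu^g$ be the image of $\mu$ under $x\mapsto(x,gx)$, and put
\[\Delta_g(\mu)=d(\mu^g,\mu\times g\mu).\]
This is a continuous function of $\mu$. By the Stone--Weierstrass and Arzel\`a--Ascoli theorems, \eqref{eq:fibre} is equivalent to $\int\Delta_{t_i}\,dQ\to0$.

Write $\mu\to_S\nu$ if $\mu^{t_i}\to\mu\times\nu$ for some sequence $\{t_i\}$ in $S$. Equivalently, $t_i\mu\to\nu$ and $\Delta_{t_i}(\mu)\to0$. This is mixing in the sense of R\'enyi \cite{Ren}. Neither measure has to be invariant.

\begin{lem}\label{lem:atom}
If $\mu\to_S\nu$ and $\nu$ is not a point mass, then $\mu$ is non-atomic.
\end{lem}
\begin{proof}
Suppose $\mu(\{x\})=a>0$, and pass to a subsequence with $t_ix\to y$. Since $\mu^{t_i}$ gives mass $a$ to $(x,t_ix)$, the limit $\mu\times\nu$ gives mass at least $a$ to $(x,y)$. Hence $\nu(\{y\})=1$.
\end{proof}

The next lemma is the usual construction of a Kronecker set; compare \cite[Theorem 3.18]{KL07} and \cite{AGHSY}.

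\begin{lem}\label{lem:cantor}
If $\mu\to_S\nu$ and $\mu$ is non-atomic, then there is a Cantor set $K\subset\supp\mu$ such that every continuous map $K\to\supp\nu$ is the uniform limit of a sequence in $S$.
\end{lem}
\begin{proof}
Let $\mu^{t_i}\to\mu\times\nu$. The set $Z=\supp\mu$ is perfect. If $U$ is a non-empty relatively open subset of $Z$ and $W$ is an open set meeting $\supp\nu$, then
\begin{equation}\label{eq:hit}
\liminf_{i\to\infty}\mu(U\cap t_i^{-1}W)\ge\mu(U)\nu(W)>0 .
\end{equation}
We define finite families $\mathcal U_n$ of non-empty open subsets of $Z$, starting from $\mathcal U_0=\{Z\}$. In each member of $\mathcal U_{n-1}$ choose two non-empty open sets of diameter less than $1/n$ whose closures are disjoint and lie in that member. Call the chosen sets $U_1,\dots,U_r$.

Fix a finite $1/n$-dense subset $L_n$ of $\supp\nu$ and treat the tuples $(y_1,\dots,y_r)\in L_n^r$ one after another. For each tuple, use \eqref{eq:hit} to find $i\ge n$ such that all the sets $U_j\cap t_i^{-1}B(y_j,1/n)$ are non-empty, and replace the $U_j$ by these sets. The family obtained at the end is $\mathcal U_n$.

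Then $K=\bigcap_n\bigcup_{U\in\mathcal U_n}\overline U$ is a Cantor set. Let $\phi\colon K\to\supp\nu$ be continuous. At stage $n$ choose $y_j$ within $1/n$ of a point of $\phi(K\cap\overline{U_j})$. The index $i\ge n$ used for this tuple satisfies
\[\sup_{x\in K}\rho(t_ix,\phi(x))\le \frac2n+\max_j\diam\phi(K\cap\overline{U_j}),\]
and the right side tends to $0$ as $n\to\infty$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $Q$ be a probability measure on $\M(X)$, let $\{t_i\}$ be a sequence in $S$, and let $Q_i\le Q$ be measures with $\int\Delta_{t_i}\,dQ_i\to0$. Suppose that the images $\lambda_i$ of $Q_i$ under $\mu\mapsto(\mu,t_i\mu)$ converge to $\lambda$. Then $\mu\to_S\nu$ for $\lambda$-a.e.\ $(\mu,\nu)$.
\end{lem}
\begin{proof}
For an open set $O\subset\M(X)$ and $k\in\mathbb N$, let $C=C(O,k)$ be the closed set of those $\mu$ for which no $i\ge k$ satisfies both $t_i\mu\in O$ and $\Delta_{t_i}(\mu)<1/k$. For $i\ge k$ we have $\lambda_i(C\times O)\le k\int\Delta_{t_i}\,dQ_i$, which tends to $0$. So for every open $C'\supset C$,
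\[\lambda(C\times O)\le\liminf_{i\to\infty}\lambda_i(C'\times O)\le Q(C'\setminus C).\]
By regularity, $\lambda(C\times O)=0$. Let $O$ run through a countable base and $k$ through $\mathbb N$. A pair $(\mu,\nu)$ outside all the null sets $C(O,k)\times O$ satisfies $\mu\to_S\nu$.
\end{proof}

\section{Proofs of the main results}

Theorem~\ref{thm:general} will follow from a more precise statement.

\begin{thm}\label{thm:measure}
Suppose that $h_\delta(X,\{F_n\})>0$ and that $\{F_n\}$ is adapted to $S=\{s_i\}$. Then there are non-atomic $\mu,\nu\in\M(X)$ such that
\[\mu\to_S\nu,\qquad\nu\to_{S^{-1}}\mu,\qquad\diam\supp\nu\ge\delta .\]
\end{thm}

The idea is to pick a point at random from a large separated set and to reveal, at every scale, a small random portion of its orbit. This costs little entropy, but it makes each coordinate nearly independent of all but boundedly many others (Lemma~\ref{lem:pin}). The device is a version of the pinning lemma of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. We then pass to a limit (Lemma~\ref{lem:Q}) and apply Lemma~\ref{lem:limit}.

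Put $h=h_\delta(X,\{F_n\})$, so that $0<h<\infty$, and define
\[\theta(\mu)=1-\sup\{\mu(U)\colon U\text{ open},\ \diam U<\delta\}.\]
The function $\theta$ is upper semicontinuous, and $\theta(\mu)>0$ implies $\diam\supp\mu\ge\delta$.

\begin{lem}\label{lem:pin}
There are a constant $C$ and numbers $\eta_k\to0$ with the following property. For every non-empty finite $F\subset G$ there is a random element $\mu$ of $\M(X)$ such that
\begin{enumerate}
\item $\log\sep(F,\delta)-\frac h2|F|\le C\sum_{v\in F}\E\sqrt{\theta(v\mu)}$;
\item $\sum_{g\in R}\E\,\Delta_g(v\mu)\le k\eta_k$ whenever $v\in F$, $Rv\subset F$ and $|R|\le k$.
\end{enumerate}
\end{lem}
\begin{proof}
For $m\in\mathbb N$ fix a finite Borel partition $\beta_m$ of $X$ into at least two sets of diameter at most $1/m$. Fix $p_m\in(0,1)$ with $\sum_mp_m\log|\beta_m|\le h/2$. These choices do not depend on $F$.

Let $P$ be the uniform measure on a set $E$ that realises $\sep(F,\delta)$. Form a random set $W\subset\mathbb N\times F$ by including each $(m,u)$ independently with probability $p_m$. It is almost surely finite. Put
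\[\gamma_W=\bigvee_{(m,u)\in W}u^{-1}\beta_m .\]
Given $W$, choose an atom $A$ of $\gamma_W$ with probability $P(A)$, and let $\mu=P(\,\cdot\,|A)$.

(1) Write $H(\mu)$ for the entropy of $\mu$ as a distribution on $E$. Then
\[\E H(\mu)=\log|E|-\E H_P(\gamma_W)\ge\log|E|-\tfrac h2|F| .\]
Fix a Borel partition $\{B_1,\dots,B_N\}$ of $X$ into sets of diameter less than $\delta$, and put $C=2+\log(N+1)$. Given open sets $U_v$ of diameter less than $\delta$, let $\alpha_v=\{U_v,B_1\setminus U_v,\dots,B_N\setminus U_v\}$. The partition $\bigvee_{v\in F}v^{-1}\alpha_v$ separates the points of $E$. By \eqref{eq:fano},
\[H(\mu)\le\sum_{v\in F}H_{v\mu}(\alpha_v)\le C\sum_{v\in F}\sqrt{1-v\mu(U_v)} .\]
Take the infimum over the sets $U_v$, and then the expectation.

(2) Fix $m$ and $v$. For $u\in F$ let $I_u$ be the mutual information of $v^{-1}\beta_m$ and $u^{-1}\beta_m$ under $\mu$, and let $\chi_u$ be the indicator of the event $(m,u)\in W$. Put $f(W)=H_P(v^{-1}\beta_m|\gamma_W)$, so that $0\le f\le\log|\beta_m|$. We have
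\[\E(I_u|W)=f(W)-f(W\cup\{(m,u)\}),\]
and therefore
\[\E I_u=\E f-\frac{\E(f\chi_u)}{p_m}=-\frac1{p_m}\E\bigl(f\cdot(\chi_u-p_m)\bigr).\]
The variables $\chi_u-p_m$, $u\in F$, are orthogonal and have variance at most $p_m$. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_{u\in F}(\E I_u)^2\le b_m:=\frac{(\log|\beta_m|)^2}{p_m}.
\end{equation}
After subtracting a constant, a $1$-Lipschitz function on $X\times X$ is within $1/m$ of a $[0,1]$-valued function that is constant on the atoms of $\beta_m\times\beta_m$. So Pinsker's inequality yields $\Delta_g(v\mu)\le2/m+\sqrt{I_{gv}}$ whenever $gv\in F$. By \eqref{eq:bessel} and the inequalities of Jensen and H\"older,
\[\sum_{g\in R}\E\,\Delta_g(v\mu)\le\frac{2k}m+\sum_{g\in R}\sqrt{\E I_{gv}}\le\frac{2k}m+k^{3/4}b_m^{1/4}.\]
Thus we may take $\eta_k=\inf_m\bigl(2/m+(b_m/k)^{1/4}\bigr)$, which tends to $0$.
\end{proof}

Let $\mu_n$ be the random measure given by Lemma~\ref{lem:pin} for $F_n$. Fix a free ultrafilter $\mathfrak u$ on $\mathbb N$ along which $|F_n|^{-1}\log\sep(F_n,\delta)$ tends to $h$. For a sequence $\mathbf J=(J_n)$ of sets $J_n\subset F_n$, define a measure on $\M(X)$ as the weak$^*$ limit
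\[Q_{\mathbf J}=\lim_{n\to\mathfrak u}\frac1{|F_n|}\sum_{v\in J_n}\Law(v\mu_n).\]
Operations on such sequences are taken termwise. Write $\mathbf F=(F_n)$ and $Q=Q_{\mathbf F}$. Directly from the definition, $Q_{\mathbf J}$ is finitely additive in $\mathbf J$, has total mass $\lim_{\mathfrak u}|J_n|/|F_n|$, and satisfies $gQ_{\mathbf J}=Q_{g\mathbf J}$ whenever $g\mathbf J\subset\mathbf F$.

\begin{lem}\label{lem:Q}
The Borel set $D=\{\mu\colon\theta(\mu)>0\}$ has $Q(D)>0$. Moreover, for every sequence $\{g_i\}$ in $G$,
\[\int\Delta_{g_i}\,dQ_{\mathbf F\cap g_i^{-1}\mathbf F}\to0 .\]
\end{lem}
\begin{proof}
Lemma~\ref{lem:pin}(1) and upper semicontinuity give $\int\sqrt\theta\,dQ\ge h/(2C)$, so $Q(D)>0$.

Let $R\subset G$ have $k$ elements. Apply Lemma~\ref{lem:pin}(2) to $\{g\in R\colon gv\in F_n\}$, average over $v\in F_n$ and pass to the limit. This gives $\sum_{g\in R}\int\Delta_g\,dQ_{\mathbf F\cap g^{-1}\mathbf F}\le k\eta_k$. Hence the integral exceeds $\eta_k$ for fewer than $k$ elements $g$ of $G$.
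\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Let $Q_i'$ be the restriction of $Q_{\mathbf F\cap s_i\mathbf F}$ to $D$, and let $Q_i=s_i^{-1}Q_i'$. Then $Q_i\le Q_{\mathbf F\cap s_i^{-1}\mathbf F}\le Q$. By Lemma~\ref{lem:Q},
\[\int\Delta_{s_i}\,dQ_i\to0\quad\text{and}\quad\int\Delta_{s_i^{-1}}\,dQ_i'\to0 .\]
Let $\mathbf B^k$ be the sequence of exceptional sets in \eqref{eq:adapted}. Counting multiplicities in each $F_n$ gives
\[\frac1k\sum_{i=1}^kQ_{\mathbf F\cap s_i\mathbf F}\ge c\,(Q-Q_{\mathbf B^k}).\]
The mass of $Q_{\mathbf B^k}$ tends to $0$, so $\limsup_iQ_i'(D)\ge cQ(D)>0$. Therefore, along a subsequence, the images $\lambda_i$ of $Q_i$ under $\mu\mapsto(\mu,s_i\mu)$ converge to a non-zero measure $\lambda$.

By Lemma~\ref{lem:limit}, $\mu\to_S\nu$ for $\lambda$-a.e.\ $(\mu,\nu)$. Exchanging the coordinates in $\lambda_i$ gives the image of $Q_i'$ under $\nu\mapsto(\nu,s_i^{-1}\nu)$. So the same lemma shows that $\nu\to_{S^{-1}}\mu$ almost everywhere. The second marginal of $\lambda$ is a limit of measures $Q_i'\le Q|_D$, and hence is itself at most $Q|_D$. Thus $\nu\in D$ almost everywhere.

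Take a pair with these three properties. Then $\diam\supp\nu\ge\delta$. Lemma~\ref{lem:atom} shows first that $\mu$ is non-atomic, and then that $\nu$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\delta$ with $h_{2\delta}(X,\{F_n\})>0$. Apply Theorem~\ref{thm:measure} with $2\delta$, and then Lemma~\ref{lem:cantor}. The set $L=\supp\nu$ is perfect and has diameter at least $2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Condition (1) passes to extensions, because factor maps are onto and uniformly continuous. So the last assertion follows from Theorem~\ref{thm:general}.

\smallskip
(1)$\Rightarrow$(2). Let $\{s_i\}$ be as in (1). Form the measures $Q_{\mathbf J}$ for $F_n=\FP_n$ and a $\delta$ with $h_\delta(X,\{\FP_n\})>0$. Each $v\in F_n$ has well-defined digits $\omega_1(v),\dots,\omega_n(v)$. For a finite set $I\subset\mathbb N$, let $\mathbf J(I)$ consist of the sets
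\[J_n(I)=\{v\in F_n\colon\omega_i(v)=0\text{ for all }i\in I\},\]
taken to be empty if $I\not\subset\{1,\dots,n\}$. Then $R_I=2^{|I|}Q_{\mathbf J(I)}$ is a probability measure.

Let $i\notin I$. Since $G$ is abelian, multiplication by $s_i$ turns a digit $\omega_i=0$ into $1$ and leaves the other digits alone. Hence $R_{I\cup\{i\}}+s_iR_{I\cup\{i\}}=2R_I$, and for $\Phi\in C(\M(X))$,
\[\int\Phi\,d\bigl(R_{I\cup\{i\}}-s_iR_{I\cup\{i\}}\bigr)=2^{|I|+1}\lim_{n\to\mathfrak u}\frac1{2^n}\sum_{v\in J_n(I)}(-1)^{\omega_i(v)}\,\E\,\Phi(v\mu_n).\]
The functions $(-1)^{\omega_i}$ are orthonormal for the uniform measure on $F_n$. By Bessel's inequality, the numbers above are square-summable in $i$. Also $R_{I\cup\{i\}}\le2^{|I|+1}Q_{\mathbf F\cap s_i^{-1}\mathbf F}$. Using Lemma~\ref{lem:Q}, we conclude that for fixed $I$ and $i\to\infty$,
\begin{equation}\label{eq:R}
R_{I\cup\{i\}}\to R_I,\qquad s_iR_{I\cup\{i\}}\to R_I,\qquad\int\Delta_{s_i}\,dR_{I\cup\{i\}}\to0 .
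\end{equation}

The continuous function $\psi(\mu)=\int\rho\,d(\mu\times\mu)$ vanishes exactly at the point masses. So $a=\frac12\int\psi\,dQ$ is positive. We choose $i_1<i_2<\dotsb$ such that, with $t_j=s_{i_j}$, the measure $R=R_{\{i_1,\dots,i_k\}}$ satisfies
\[\int\psi\,dR>a,\qquad d(t_jR,R)<\frac1j,\qquad\int\Delta_{t_j}\,dR<\frac1j\qquad(1\le j\le k).\]
This holds for $k=0$. The conditions are open in $R$. By \eqref{eq:R}, every sufficiently large $i_{k+1}$ therefore preserves them and also satisfies the two new ones. Any limit point of the measures $R_{\{i_1,\dots,i_k\}}$ satisfies the non-strict inequalities for all $j$. This proves (2).

\smallskip
(2)$\Rightarrow$(1). Now let $Q$ and $\{t_i\}$ be as in \eqref{eq:fibre}, and put $m=\int\mu\,dQ(\mu)$. Then $t_im\to m$. The space $X$ has a countable base of open sets $A$ with $m(g^{-1}\partial A)=0$ for all $g\in G$. Since $Q$ is not carried by the point masses, one such $A$ has $0<\mu(A)<1$ for a set of $\mu$ of positive $Q$-measure. Put
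\[\alpha=\{A,X\setminus A\},\qquad\Psi(F)=\int H_\mu(\alpha^F)\,dQ(\mu),\qquad 3b=\Psi(\{e_G\})>0 .\]

We claim that $\Psi(F\cup Ft_i)\to2\Psi(F)$ for every finite $F$. Let $\Lambda_i$ be the image of $Q$ under $\mu\mapsto\mu^{t_i}$, so that
\[\Psi(F\cup Ft_i)=\int H_\kappa(\alpha^F\times\alpha^F)\,d\Lambda_i(\kappa).\]
Any limit point $\Lambda$ of the $\Lambda_i$ is carried by product measures $\mu\times\nu$, and under $\Lambda$ both $\mu$ and $\nu$ have distribution $Q$. The atoms of $\alpha^F$ have $\mu$-null boundaries for $Q$-a.e.\ $\mu$. So the bounded integrand is continuous at $\Lambda$-a.e.\ point, where it equals $H_\mu(\alpha^F)+H_\nu(\alpha^F)$. The claim follows.

Choose $\eps>0$ with $(2+\log2)\sqrt\eps<b$. As $m(\partial A)=0$, there are open sets $U_1\subset A$ and $U_2\subset X\setminus A$, at distance at least some $2\delta>0$, whose union $U$ has $m(U)>1-\eps$. Consider the conditions
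\[\Psi(F)>2b|F|\qquad\text{and}\qquad m(g^{-1}U)>1-\eps\ \text{ for all }g\in F.\]
They hold for $F=\{e_G\}$. If they hold for $F$, then for all large $i$ the sets $F$ and $Ft_i$ are disjoint and the conditions hold for $F\cup Ft_i$. This follows from the claim and from $\liminf_it_im(g^{-1}U)\ge m(g^{-1}U)$.

By induction we obtain a dissociated subsequence of $\{t_i\}$ such that every $\FP_n$ satisfies both conditions. By concavity, $H_m(\alpha^F)\ge\Psi(F)$. Lemma~\ref{lem:top} now gives $h_\delta(X,\{\FP_n\})\ge b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
By Theorem~\ref{thm:measure} and Lemma~\ref{lem:cantor}, it is enough to find one $\delta>0$ such that every infinite $S$ contains a dissociated sequence with $h_\delta(X,\{\FP_n\})>0$.

(a) We use the construction of IP independence sets from \cite[Theorem 5.1]{HLY12}. Let $\pi\colon X\to Y$ be the factor map. Take non-empty open $U_0,U_1\subset Y$ with disjoint closures, and let $\delta>0$ be the distance between $\pi^{-1}U_0$ and $\pi^{-1}U_1$. Suppose that a finite set $F$ has
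\[\bigcap_{g\in F}g^{-1}U_{w(g)}\ne\emptyset\qquad\text{for all }w\in\{0,1\}^F.\]
By mixing, for all but finitely many $t$ the set $Ft$ is disjoint from $F$ and $F\cup Ft$ has the same property. Starting from $\{e_G\}$, we obtain a dissociated sequence in $S$ with $h_\delta(X,\{\FP_n\})\ge\log2$.

(b) Let $m$ be the invariant measure and $Z$ the mixing action. All entropies are computed in the joining. Choose finite partitions $\alpha$ of $X$ and $\gamma$ of $Z$ with $3b=H(\gamma)-H(\gamma|\alpha)>0$. By mixing, $H(\gamma^{F\cup Ft})\to2H(\gamma^F)$ as $t$ leaves every finite set. So $S$ contains a dissociated sequence with $H(\gamma^{\FP_n})>2^n(H(\gamma)-b)$ for all $n$. Then
\[H_m(\alpha^{\FP_n})\ge H(\gamma^{\FP_n})-2^nH(\gamma|\alpha)>2b\cdot2^n .\]
Choose compact subsets of the atoms of $\alpha$ with total measure at least $1-\eps$, where $(2+\log|\alpha|)\sqrt\eps<b$. They are at mutual distance at least some $2\delta>0$, which does not depend on $S$. Since $m$ is invariant, Lemma~\ref{lem:top} gives $h_\delta(X,\{\FP_n\})\ge b$.
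\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $M$ and $A$ be vector spaces over $\mathbb F_2$ with fixed countably infinite bases. Put $V=M\oplus A$ and fix an injective linear map $\phi\colon V\to A$.

We construct subspaces $M_n\subset M$ and $A_n\subset A$, spanned by strictly increasing initial segments of the bases, together with finite groups $G_0\subset G_1\subset\dotsb$ and elements $s_{n+1}\in G_{n+1}\setminus G_n$. The group $G_n$ will act faithfully and linearly on $V_n=M_n\oplus A_n$ and preserve $M_n$. Its action on $V_{n+1}$ will extend its action on $V_n$. We also require:
\begin{enumerate}
\item[(i)] $s_{n+1}a=\phi(a)$ for all $a\in A_n$;
\item[(ii)] for each $v\in M_n$ there is $a\in A_{n+1}$ with $s_{n+1}(v+a)=\phi(v)$;
\item[(iii)] no element of $G_{n+1}\setminus G_n$ fixes a non-zero vector of $M_n$.
\end{enumerate}
Start with $\dim M_0=\dim A_0=1$ and $G_0$ trivial.

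Given stage $n$, choose $A_{n+1}=A_n\oplus A'$ so large that it contains $\phi(V_n)$ and that there is a linear injection $\iota\colon M_n\to A'$. Let $G_n$ act on $U=V_n\oplus A'$, trivially on $A'$. The subspace
\[B=\{a+v+\iota v\colon a\in A_n,\ v\in M_n\}\]
meets $M_n$ only in $0$. The map $w+(a+v+\iota v)\mapsto w+\phi(a+v)$ from $M_n\oplus B$ to $U$ is injective, so it extends to some $\sigma\in GL(U)$. The finite group $\Gamma=\langle G_n,\sigma\rangle\subset GL(U)$ preserves $M_n$.

Let $N=(U/B)\otimes\mathbb F_2[\Gamma]$, on which $\Gamma$ acts by left multiplication in the second factor. Identify $N$ with the span of the next $\dim N$ basis vectors of $M$, and put $M_{n+1}=M_n\oplus N$. Then $\Gamma$ acts diagonally on $V_{n+1}=U\oplus N$. Write $[u]$ for the class of $u$ in $U/B$, and define
\[\tau_k(u,\xi)=(u,\ \xi+[ku]\otimes k^{-1})\qquad(k\in\Gamma).\]
These are commuting involutions, and $\tau_1k=k\tau_k$, where $1$ is the identity of $\Gamma$. Put $s_{n+1}=\sigma\tau_1$ and $G_{n+1}=\langle G_n,s_{n+1}\rangle\subset GL(V_{n+1})$. This group preserves $M_{n+1}$. Since $s_{n+1}=\sigma$ on $B$, we have (i) and (ii). Since $s_{n+1}M_n\not\subset V_n$, we have $s_{n+1}\notin G_n$.

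To prove (iii), we claim that every $g\in G_{n+1}$ can be written as $g=q\prod_{k\in C}\tau_k$ with $q\in\Gamma$ and $C\subset\Gamma$, in such a way that
\begin{equation}\label{eq:path}
\sum_{k\in C}(G_nk+G_n\sigma k)=G_n+G_nq
\end{equation}
in the $\mathbb F_2$-vector space whose basis is the set of cosets $G_n\backslash\Gamma$. This is true for the identity. Left multiplication by $g'\in G_n$ replaces $(q,C)$ by $(g'q,C)$, and left multiplication by $s_{n+1}$ replaces it by $(\sigma q,C\triangle\{q\})$. Both preserve \eqref{eq:path}. As $G_{n+1}$ is finite, these elements generate it as a semigroup, and the claim follows.

Suppose $g$ fixes some $v\in M_n\setminus\{0\}$. The $N$-component of $gv$ then gives $\sum_{k\in C}[kv]\otimes k^{-1}=0$. Each $kv$ is a non-zero vector of $M_n$, so $[kv]\ne0$. Hence $C=\emptyset$, and \eqref{eq:path} gives $g=q\in G_n$. This completes the induction.

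The locally finite group $G=\bigcup_nG_n$ acts on $V$, and hence on $X=\Hom(V,\mathbb F_2)$ by $(gx)(v)=x(g^{-1}v)$. Restriction to $M$ is a factor map onto $Y=\Hom(M,\mathbb F_2)$. By (iii), every non-zero vector of $M$ has a finite stabiliser. Thus for non-trivial characters $\chi,\chi'$ of $Y$ we have $\chi\circ g=\chi'$ for only finitely many $g$. So $Y$ is mixing for Haar measure. As this measure has full support, $Y$ is also topologically mixing.

Finally, suppose $\liminf_i\rho(s_ix,s_iy)=0$ and put $z=x-y$. Then $s_iz\to0$ along a subsequence. For $a\in A$, (i) gives $z(a)=(s_iz)(\phi(a))$ for all large $i$, so $z$ vanishes on $A$. For $v\in M$, (ii) then gives $z(v)=(s_iz)(\phi(v))$ for all large $i$, so $z$ vanishes on $M$ too. Hence $x=y$.
\end{proof}

\section{Final remarks}

\begin{rem}\label{rem:rate}
The growth rate in Theorem~\ref{thm:abelian} is optimal for every sequence. Let $G$ be abelian, let $\{s_i\}$ be dissociated and let $a_n=o(2^n)$. Choose $k(n)\le n$ with $k(n)\to\infty$ and $2^{n-k(n)}\log2\ge a_n$ for large $n$. Let $T_n$ be the set of elements of $\FP_n$ whose first $k(n)$ digits vanish. Let $X\subset\{0,1\}^G$ consist of the indicator functions of the subsets of translates of the sets $T_n$.

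An element $g\ne e_G$ lies in only finitely many of the sets $T_nT_n^{-1}$, because two representations of $g$ with disjoint sets of indices would contradict dissociation. So only finitely many points of $X$ take the value $1$ at two given places. It follows that $X$ is a closed, countable subshift, and in particular has no uncountable scrambled set. Yet for large $n$ it has at least $e^{a_n}$ patterns on $\FP_n$.
\end{rem}

\begin{rem}
For abelian groups our hypothesis is strictly weaker than Liu's, even when it is required for every $S$. Consider the subshift of $\{0,1\}^{\mathbb Z}$ in which each block of length $n$ contains at most $1+\sqrt n$ ones. Two admissible words can be joined by any sufficiently long block of zeros, so this subshift is topologically mixing. Hence it satisfies Theorem~\ref{thm:abelian}(1) for every $S$, and so do all its extensions. Its only invariant measure is a point mass.
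\end{rem}

\begin{rem}
For an arbitrary group, fibrewise mixing along $S$ still gives a scrambled Cantor set. Indeed, apply Lemma~\ref{lem:limit} with $Q_i=Q$ along a subsequence. The second marginal of $\lambda$ is $Q$, so we find $\mu\to_S\nu$ with $\nu$ not a point mass. Then Lemmas \ref{lem:atom} and~\ref{lem:cantor} apply.

On the other hand, the proof that a mixing factor implies condition (1) of Theorem~\ref{thm:abelian} does not use commutativity. So Theorem~\ref{thm:counter} shows that (1)$\Rightarrow$(2) fails for some amenable groups. We do not know whether Corollary~\ref{cor:mixing} holds for nilpotent groups.
\end{rem}

\begin{rem}
If an abelian group $G$ acts by automorphisms on a compact metrizable abelian group $X$, then the conditions of Theorem~\ref{thm:abelian} are also necessary for Li-Yorke chaos along $S$. Indeed, one scrambled pair gives a sequence $\{t_i\}$ in $S$ for which the invariant subgroup $H=\{x\colon t_ix\to0\}$ is non-trivial. If characters $\chi,\chi'$ of $\overline H$ satisfy $\chi=\chi'\circ t_i$ for infinitely many $i$, then $\chi=1$ on $H$, so both are trivial. Hence the Haar measure $m$ of $\overline H$ satisfies $m^{t_i}\to m\times m$, and (2) holds with $Q$ the point mass at $m$.

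For general systems the conditions are not necessary. Let $X\subset\{0,1\}^{\mathbb Z}$ consist of the indicator functions of Sidon sets, that is, sets in which each non-zero difference occurs at most once. Every infinite $S\subset\mathbb Z$ contains an infinite Sidon set $S'$, and the gaps of $S'$ tend to infinity. Take an infinite, co-infinite subset of $S'$, and a Cantor family of its subsets with pairwise infinite symmetric differences. This family is scrambled along $S$. However, counting differences shows that for fixed $r$ a Sidon subset of $\FP_n+[-r,r]$ has $O(3^{n/2})$ elements. So $\log\sep(\FP_n,\delta)=O(n3^{n/2})$ for each $\delta$, and (1) fails.
\end{rem}

\begin{rem}
In \cite[Remark 4.4]{HLY} the authors point out that their argument depends on ergodic theory, and ask for a topological or combinatorial one. The proof of Theorem~\ref{thm:general} needs no invariant measure, variational principle or Pinsker factor, and it avoids the theorem of Rudolph and Weiss \cite{RW}. Its core, Lemma~\ref{lem:pin}, is an entropy estimate on a finite set. Probability measures are still used to pass to the limit.
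\end{rem}

\end{document}
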